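\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\bc}{\mathbf{c}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Divergence of second order spectra]{Generic divergence of second order spectra for discrete Schr\"odinger operators}
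\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $H$ be the discrete Schr\"odinger operator on $\ell^2(\Z^d)$, $d\ge2$, with real potential $v$, and let $\Spec_2(H;k)$ be its second order spectrum relative to the functions supported in $[-k,k]^d$. Points of this set that are near the real axis are known to be near $\Spec H$. We show that the converse fails. There is $\rho>0$, depending only on $d$, such that for large $M$ and a Baire generic potential with $|v|\le M$, every $\lambda\in[-M,M]$ belongs to $\Spec H$ and satisfies $\limsup_k\dist(\lambda,\Spec_2(H;k))\ge\rho$. The reason is that any finite piece of a potential, after an arbitrarily small change, extends to every large cube in such a way that the second order spectrum avoids a prescribed disc of radius $\rho$ with real centre.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

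For $v:\Z^d\to\R$ consider the operator
\[
 Hf(x):=\sum_{|y-x|=1}f(y)+v(x)f(x)
\]
on $\ell^2(\Z^d)$. Let $P_k$ be the projection onto the functions supported in $\Lambda_k:=[-k,k]^d\cap\Z^d$. Following E.B.~Davies \cite{D}, put
\[
 \Spec_2(H;k):=\{z\in\C:\ P_k(H-z)^2P_k\text{ is not invertible on }\ell^2(\Lambda_k)\}.
\]
These sets are of interest because they do not suffer from spectral pollution. By \cite{S1,LS},
\begin{equation}\label{encl}
 z\in\Spec_2(H;k)\quad\Longrightarrow\quad\dist(\re z,\Spec H)\le|\im z|.
\end{equation}
E.~Shargorodsky \cite{S1} asked whether, conversely, second order spectra approximate every point of the spectrum. In our setting this means
\begin{equation}\label{question}
 \lim_{k\to\infty}\dist(\lambda,\Spec_2(H;k))=0\qquad\text{for all }\lambda\in\Spec H .
\end{equation}

The study of second order spectra for large $k$ was taken up by L.~Boulton \cite{B1}, for decaying potentials on the half-line. He later proved, for general self-adjoint operators, that isolated eigenvalues of finite multiplicity are always approximated \cite{B2,B3}; see \cite{BS,St} for multiplicities and rates. Shargorodsky \cite{S2} then constructed an abstract operator, together with trial spaces adapted to it, for which most of the essential spectrum is lost. He noted that all numerical examples seemed to recover the whole spectrum, and left open whether his result matters for the problems met in practice. For a related technique, the dissipative barrier method, M.~Colbrook and M.~Marletta \cite{CM} have recently shown that the essential spectrum of a Schr\"odinger operator is never lost, in any dimension.

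Our purpose is to decide whether \eqref{question} holds for all bounded potentials when $d\ge2$. The following simple observation speaks in its favour.

\begin{proposition}\label{p1}
Let $\lambda\in\R$ and $\eps>0$. If $\dist(\lambda,\Spec_2(H;k))\ge2\eps$, then the compression of $H$ to $\ell^2(\Lambda_k)$ has at most $C\eps^{-2}k^{d-1/2}$ eigenvalues in $[\lambda-\eps,\lambda+\eps]$, where $C$ depends only on $d$.
\end{proposition}

Thus spectrum that carries a positive density of states is always found. This covers the essential spectrum for decaying and periodic potentials, and almost surely for ergodic ones.

Our main results, theorem~\ref{main} and corollary~\ref{generic} in section~\ref{s5}, show that \eqref{question} is nevertheless false for every $d\ge2$, and that it is false for most potentials in the sense of Baire. For $M$ large and a generic $v\in[-M,M]^{\Z^d}$ we have $\Spec H=[-M-2d,M+2d]$, whereas
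\[
 \limsup_{k\to\infty}\dist(\lambda,\Spec_2(H;k))\ge\rho(d)>0\qquad\text{for all }\lambda\in[-M,M].
\]
In contrast with \cite{S2}, the trial spaces here are the standard ones and only the diagonal of $H$ is chosen. The failure takes place along a subsequence of cubes; we return to this point in section~\ref{s6}.

The mechanism is as follows. The boundary of the cube acts on the quadratic pencil as a damping. We attach to a given piece of potential a waveguide which runs towards a face of the cube, turns, and then approaches that face slowly. If nothing is reflected on the way, the eigenvalues of the pencil are expelled from a fixed disc. Reflections are amplified by a factor of order $e^{ck\im z}$, so they must be cancelled with exponential accuracy, and only real corrections to the potential are available. Section~\ref{s2} contains the linearization of the pencil and the proof of proposition~\ref{p1}. In section~\ref{s3} we reduce a waveguide to a $4\times4$ recurrence. Section~\ref{s4} provides three cancellation lemmas.

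Several ideas are borrowed. The last part of the guide imitates a perfectly matched layer \cite{Be}. Spectrum-free discs of fixed size at the edge of the pseudospectrum are known for analytic semiclassical operators \cite{DSZ}, although that result does not apply here. Cancelling a reflection coefficient by a fixed point argument is a familiar device at a single frequency; see \cite{Ch}. We also use Grushin problems \cite{SZ}, the Combes--Thomas argument \cite{CT}, and the analytic continuation of Weyl solutions through an interval on which an operator is reflectionless.

\section{The finite sections as a linear problem}\label{s2}

Let $\Omega$ be a cube, a coordinate half-space or $\Z^d$. Let $A$ be the compression of $H$ to $\ell^2(\Omega)$, and let $W(x)$ be the number of neighbours of $x\in\Omega$ outside $\Omega$. The compression of $(H-z)^2$ is $Q(z):=(A-z)^2+W$. In particular $\Spec_2(H;k)$ depends only on $v|_{\Lambda_k}$ and is symmetric about the real axis. Put
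\[
 N:=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad
 \cA(z):=\begin{pmatrix}A-z&-1\\W&A-z\end{pmatrix}=A-z-N+WN^T .
\]
Then $\cA(z)(f,g)=0$ if and only if $Q(z)f=0$ and $g=(A-z)f$. For holomorphic $h$ we write $h(z+N)=h(z)+h'(z)N$.

\begin{proof}[Proof of proposition~\ref{p1}]
For any $\eta>0$, the set $\Spec_2(H;k)$ is the spectrum of $\left(\begin{smallmatrix}A&-\eta\\W/\eta&A\end{smallmatrix}\right)$. For $\eta=k^{-1/4}$ this matrix differs from $A\oplus A$ by a matrix whose squared Hilbert--Schmidt norm is at most $Ck^{d-1/2}$. By Kahan's theorem \cite{K}, the eigenvalues $b_j$ of a Hermitian matrix $B$ and $z_j$ of $B+E$ can be ordered so that $\sum|z_j-b_j|^2\le2\|E\|_{HS}^2$. Each eigenvalue of $A$ in $[\lambda-\eps,\lambda+\eps]$ contributes at least $\eps^2$ to this sum.
\end{proof}

From now on $d\ge2$ and we work near the energy $1$. Let $D_j:=\{|z-1|<jr\}$ for $j=1,2,3$, where $r>0$ is small and depends only on $d$. Define $\zeta(z)$ near $1$ by $\zeta+\zeta^{-1}=z$ and $\zeta(1)=e^{i\pi/3}$, and put $\sigma:=\zeta-\zeta^{-1}$. Then $\zeta'/\zeta=1/\sigma$, $\sigma(1)=i\sqrt3$, and $|\zeta|>1$ exactly when $\im z>0$. We write $F^*(z):=\overline{F(\bar z)}$, and $J$ for the operator $(J\Phi)_s=\Phi_{s-1}+\Phi_{s+1}$.

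Three further parameters are chosen in this order: $a$ large, $\gamma$ small, $\rho$ small. The letters $C,c$ denote positive constants depending only on $d$, and $C_a,c_a$ may also depend on $a$. The symbols $O(\cdot)$ and $o(\cdot)$ are uniform in $k$, $z$ and the position, refer to $k\to\infty$, and may depend on all other data.

\section{Waveguides and their transfer matrices}\label{s3}

Put
\[
 \psi(y):=\frac1{\cosh ay},\qquad V(y):=-\frac{\psi(y+1)+\psi(y-1)}{\psi(y)} .
\]
We have $-2e^a\le V<0$. Since $\psi(y+1)\le\psi(y)/\cosh a$ for $y\ge0$, we also have $V(y)\le-\cosh a$ for $|y|\ge1$. Let
\[
 R:=\lfloor\log^2k\rfloor,\quad\theta_0:=\Big\lceil\frac{2\log k}{3a}\Big\rceil,\quad\gamma_0:=e^{-a\theta_0},\quad n_0:=k(\gamma_0/\gamma)^{1/3}.
\]
Thus $\gamma_0$ is of order $k^{-2/3}$ and $n_0$ is of order $k^{7/9}$. Define the \emph{depths} $\theta_s$ by
\[
 e^{-a\theta_s}=\gamma_s:=\gamma\Big(\frac{s+n_0}{k}\Big)^3,\qquad0\le s\le k,
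\]
and let $\theta_s,\gamma_s$ be constant for $s\le0$ and for $s\ge k$.

Write points of $\Z^d$ as $(p,q,x')$ with $x'\in\Z^{d-2}$. The main guide (G) lives in $\Omega=\{q<\theta_0\}$. Its \emph{sections} are the intersections with $\Omega$ of the disjoint sets
\[
 S_s:=\begin{cases}\{q=s,\ p<-s\},&s<0,\\ \{p=q=0\},&s=0,\\ \{p=s,\ q>-s\},&s>0.\end{cases}
\]
On $S_s$ use the transverse coordinate $y:=p$ if $s\le0$, and $y:=q-\theta_0+\theta_s$ if $s>0$. The centre $\bc_s\in\R^d$ of $S_s$ is the point with $y=0$, $x'=0$. Given a sequence $u=(u_s)$, put
\[
 v:=V(y)+\sum_iV(x'_i)+u_s\quad\text{on }S_s,\qquad v:=-\cosh a\quad\text{elsewhere.}
\]
Let $\varphi_s$ be the multiple of $\psi(y)\prod_i\psi(x'_i)$ on $S_s\cap\Omega$ with $\sum\varphi_s^2=1$, extended by zero. We also use three simpler guides, defined by the same formulas.
\begin{itemize}
\item[(B)] The bend: the same sections, $\theta_s\equiv\theta_0$ and $\Omega=\Z^d$.
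\item[(V)] The vertical guide: $S_s=\{q=s\}$ and $y=p$ for all $s$, and $\Omega=\Z^d$.
\item[(S)] The horizontal guide: $S_s=\{p=s\}$ and $y=q-\theta_0+\theta_s$ for all $s$, with arbitrary depths, and $\Omega=\{q<\theta_0\}$. Here $\theta_0$ only marks the position of the boundary, and the depth of $S_0$ is free too.
\end{itemize}
A site of a section is \emph{shallow} if $|y|<1$ and $x'=0$. All other sites are \emph{deep}. Distances are measured in the $\ell^1$ metric.

Let $H_\theta$ be the Schr\"odinger operator on $(\theta+\Z)\times\Z^{d-2}$ with potential $V(y)+\sum V(x_i')$. It annihilates $\psi(y)\prod\psi(x_i')$.

\begin{lemma}\label{gap}
Let $a$ be large and $u=0$. In each guide, $\langle Af,f\rangle\le\frac14\|f\|^2$ if $f$ is orthogonal to all $\varphi_s$. The form of $H_\theta$ is at most $-\frac32$ on the orthogonal complement of its null vector above.
\end{lemma}

\begin{proof}
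Let $f^{\rm d}$ be the restriction of $f$ to the deep sites. On the shallow sites of each section split $f=f^\parallel+f^\perp$, with $f^\parallel$ parallel and $f^\perp$ orthogonal to the restriction of $\varphi_s$. That restriction has norm at least $1/2$, so $\|f^\parallel\|\le2\|f^{\rm d}\|$.

Suppose that a section has two shallow sites, with values of $\psi$ in the ratio $t$. The potentials there are at most $-t$ and $-1/t$, so the pair contributes at most $-(t+1/t)|f^\perp|^2\le-2|f^\perp|^2$. The last bound also holds for a single shallow site, where $f^\perp=0$. A shallow site has at most two shallow neighbours in other sections, so these bonds contribute at most $2\|f^\parallel\|^2+2\|f^\perp\|^2$. Hence
\[
 \langle Af,f\rangle\le C\|f\|\|f^{\rm d}\|-\cosh a\,\|f^{\rm d}\|^2\le C\|f\|^2/\cosh a .
\]
For $H_\theta$ the bonds between sections are absent, and the same estimate holds with an additional term $-2\|f\|^2$.
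\end{proof}

Let $U\Phi:=\sum_s\Phi_s\varphi_s$ for $\C^2$-valued sequences $\Phi$, and consider
\[
 \cG:=\begin{pmatrix}\cA&U\\U^T&0\end{pmatrix},\qquad\cG^{-1}=:\begin{pmatrix}E^\circ&E\\E'&-\fa\end{pmatrix}.
\]
For $u=0$ and $z=1$, the compression of $\cA$ to $(\operatorname{Ran}U)^\perp$ has the form $\left(\begin{smallmatrix}B&-1\\W'&B\end{smallmatrix}\right)$ with $B\le-3/4$ and $W'\ge0$. Its inverse is bounded by $C$, because $B^2+W'\ge B^2$. The definition of $V$ gives $\|\cA U\|+\|U^T\cA\|\le C$. Therefore $\|\cG^{-1}\|\le C$. This persists for $z\in D_3$ and complex $u$ with $\|u\|_\infty<u_*$, where $u_*$ is small and depends only on $d$. We have
\[
 \cA E=U\fa,\qquad U^TE=1,\qquad E'\cA=\fa U^T .
\]
So if $\cA\Psi=0$ and $\Phi=U^T\Psi$, then $\fa\Phi=0$ and $\Psi=E\Phi$.

Place the index $s$ at the point $\bc_s$. The off-diagonal entries of $\cG$ are then at most $Ce^{-\rm distance}$, uniformly in $a$. Conjugating by exponential weights, we find $\delta>0$, depending only on $d$, such that
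\begin{equation}\label{CT}
 \text{the entries of $\cG^{-1}$ are bounded by }Ce^{-100\delta\cdot\rm distance}.
\end{equation}
We shrink $r$ so that $|\zeta|^{\pm1}\le e^{\delta/100}$ on $D_3$.

At a deep site $x$, the equation $\cA E=U\fa$ gives
\[
 |E(x,t)|\le Ce^{-a}\Big(\max_{|y-x|=1}|E(y,t)|+\sum_s|\varphi_s(x)|\Big).
\]
By induction on the distance $\ell(x)$ from $x$ to the shallow sites, we obtain for large $a$
\begin{equation}\label{deep}
 |E(x,t)|+|E'(t,x)|\le Ce^{-0.9a\ell(x)} ,
\end{equation}
the argument for $E'$ being the same.

Let $h(z)$ be the scalar matrix obtained from $A-z$ as $\fa$ is obtained from $\cA$. If $W$ is replaced by $0$, then $\fa$ becomes $h(z+N)$. Put
\[
 \fa^0:=J+u-z-N,\qquad|b|_s:=\sum_te^{2\delta|s-t|}|b_{st}| .
\]
For (V) we have $\fa=\fa^0$ exactly.

\begin{lemma}\label{red}
Let $\eps>0$. If $a$ is large, then $\gamma$ small, and then $k$ large, the guide {\rm(G)} satisfies
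\[
 |\fa-\fa^0|_s\le\eps,\qquad|\fa-h(z+N)|_s\le C_a\gamma_s^{3/2}
\]
for $z\in D_3$ and $\|u\|_\infty<u_*$. For {\rm(B)} we have $|\fa-\fa^0|_s\le\eps e^{-\delta|s|}$. The first two bounds also hold for {\rm(S)}, with $e^{-a\theta}$ in place of $\gamma_s$, if all depths lie in the complex disc of radius $c_a$ about a real $\theta\ge\theta_k$.
\end{lemma}

\begin{proof}
We have $\fa-\fa^0=(U^T\cA-\fa^0U^T)E$. Row $s$ of the first factor is made of the vectors $W\varphi_s$ and
\[
 d_s:=(A-u_s)\varphi_s-\varphi_{s-1}-\varphi_{s+1}.
\]
In (B), $d_s$ is due only to the truncation of the sections, and $\|d_s\|\le Ce^{-|s|}$. Its norm is at most $Ce^{-a}$ once we discard the three deep sites $(-1,0,0)$, $(0,1,0)$ and $(1,-1,0)$, where \eqref{deep} applies. So the entries in row $s$ of $\fa-\fa^0$ are at most $C\min(e^{-0.9a},e^{-|s|})$. Interpolation with \eqref{CT} gives the bound for (B).

In (G), $d_s$ differs by $o(1)$ from its value in (B) when $|s|\le R$, and otherwise has norm at most $C_a\gamma+o(1)$. Also $\|W\varphi_s\|\le C_a\gamma$. This gives the first bound.

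By the resolvent identity, $\fa-h(z+N)=E'_0WN^TE$, where $E_0'$ is $E'$ for $W=0$. A boundary site $x$ within distance $R$ of $\bc_t$ has $\ell(x)\ge\theta_t-3$. By \eqref{CT} and \eqref{deep}, column $t$ of $WE$ has norm at most $C_a\gamma_t^{0.8}$, and the same holds for row $t$ of $E_0'W$. So the entry $(s,t)$ of the difference is at most $C_a(\gamma_s\gamma_t)^{0.8}$. Interpolating with \eqref{CT}, with exponents $15/16$ and $1/16$, gives the second bound.

For (S) with constant real depth the proof is the same. A complex change of the depths by at most $c_a$ changes $\cG$ and $d_s$ by as little as we please, and each value of $\varphi_s$ by a factor close to $1$. So all the estimates persist.
\end{proof}

The next lemma, a form of Weierstrass preparation, replaces $\fa$ by a tridiagonal matrix.

\begin{lemma}\label{prep}
If $\sup_s|\fa-(J-z-N)|_s$ is small enough, there are unique small $\fq,\fr$ in the norm $\sup_s|\cdot|_s$ such that
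\[
 \fa=(1+\fq)(J-z-N+\fr),\qquad\fr_{st}=0\text{ unless }t\in\{s-1,s\}.
\]
They depend holomorphically on $(\fa,z)$. For two such matrices,
\[
 |\fr-\tilde\fr|_s\le C\sup_te^{-\delta|s-t|}|\fa-\tilde\fa|_t .
\]
The same holds for scalar matrices, with $N$ omitted.
\end{lemma}

\begin{proof}
Regard a row as a Laurent series in $\xi$. The rows of $J-z-N$ become $\xi^{-1}(\xi-Z)(\xi-Z^{-1})$, where $Z:=\zeta(z+N)$. We have $|Z^{\pm n}|\le Ce^{\delta n/2}$, and $Z-Z^{-1}$ is invertible. Right division, row by row, therefore writes any $b$ uniquely as $\fq(J-z-N)+\fr$. This operation is bounded for each of the weights $e^{\delta|s-t|}$ and $e^{2\delta|s-t|}$. Applying it to $b=\fa-(J-z-N)-\fq\fr$ gives a contraction, whose fixed point is the factorization.

For the difference of two solutions, divide $\fa-\tilde\fa-(\fq-\tilde\fq)\fr-\tilde\fq(\fr-\tilde\fr)$ and use the smaller weight. The second term is absorbed, and we obtain
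\[
 |\fr-\tilde\fr|_s\le C|\fa-\tilde\fa|_s+\tfrac12\sup_te^{-\delta|s-t|}|\fr-\tilde\fr|_t .
\]
The stated bound follows.
\end{proof}

With $X_s:=(\Phi_s,\Phi_{s-1})\in\C^4$, the equation $(J-z-N+\fr)\Phi=0$ reads
\[
 X_{s+1}=T_sX_s .
\]
Let $T_s^0$ be the matrix belonging to $\fa^0$, for which $\fq=0$ and $\fr=u$. By lemma~\ref{prep}, the bounds of lemma~\ref{red} carry over to $T_s$. The resolvent identity (with a cutoff if the domains differ), together with \eqref{CT} and lemma~\ref{prep}, gives the following principle.

\smallskip\noindent\emph{Locality.} If two guides coincide within distance $m$ of $\bc_s$, then the rows $s$ of their matrices $\fa$, and their matrices $T_s$, differ by at most $C_ae^{-cm}$. If only $u$ differs, $C_a$ may be replaced by $C$. A change of the depths by at most $\eta$ changes $T_s$ by at most $C_a\eta$.
\smallskip

We finally compute the effect of the boundary on a straight guide. Put
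\[
 \beta(\theta):=e^{-a\theta}\Big(\sum_{y\in\theta+\Z}\psi(y)^2\Big)^{-1/2}.
\]
The derivative $(\log\beta)'$ is $-a$ plus $a$ times an average of values of $\tanh$. It is negative and periodic, so
\begin{equation}\label{beta}
 -2a\le(\log\beta)'\le-c_a .
\end{equation}
The part of the normalized null vector of $H_\theta$ in $\{y\ge\theta\}$ has norm at least $\beta$. By lemma~\ref{gap},
\begin{equation}\label{coer}
 \|(H_\theta-t)g\|\ge\tfrac12\beta(\theta)\|g\|\qquad\text{if }t\ge-1\text{ and }g=0\text{ on }\{y\ge\theta\}.
\end{equation}

\begin{lemma}\label{frozen}
There is a constant $m_a>0$ such that, with $\eta(\theta):=\sqrt{m_a}\,\beta(\theta)$, the following holds for large $\re\theta$ and $|\im\theta|<c_a$. The transfer matrix of {\rm(S)}, with constant depth $\theta$ and $u=0$, has the eigenvalues
\begin{equation}\label{eig}
 \zeta(z-\mu_+),\quad\zeta(z-\mu_-),\quad\zeta(z-\mu_-)^{-1},\quad\zeta(z-\mu_+)^{-1}.
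\end{equation}
An eigenvalue $\omega$ involving $\mu_\pm$ has the eigenvector $(b_\pm,\omega^{-1}b_\pm)$, where $b_\pm=(1,-\tilde\mu_\pm)$. The functions $\mu_\pm,\tilde\mu_\pm$ are holomorphic in $\theta$, independent of $z$, and equal to $\pm i\eta(\theta)$ up to a relative error $C_ae^{-c\re\theta}$. For real $\theta$ we have $\mu_-=\overline{\mu_+}$.
\end{lemma}

\begin{proof}
The variables $x'$ separate, so let $d=2$. Apply the construction of $\cG$ to a single section, with a small spectral parameter $t$ in place of $z$; lemma~\ref{gap} permits this. Denote the operator by $\cA_\perp(t)$, and the resulting $2\times2$ matrix $\fa$ by $\fm(t)$. The defects $\mathcal D:=\cA_\perp U+U(t+N)$ and $\mathcal D':=U^T\cA_\perp+(t+N)U^T$ are supported at the boundary site, and
\[
 \fm(t)=-t-N+\mathcal D'U-\mathcal D'E^\circ\mathcal D .
\]
As $\re\theta\to\infty$, the boundary values of $U/\beta$, $\mathcal D/\beta$ and $\mathcal D'/\beta$ converge exponentially fast. So does the boundary value of $E^\circ$, by \eqref{CT} and because $V(y)\to-2\cosh a$. Hence $\beta^{-2}(\fm(t)+t+N)$ converges exponentially fast to a holomorphic matrix function. Let $m_a$ be its lower left entry at $t=0$. For $|t|\le C_a|\beta|$ we get
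\[
 |\det\fm(t)-t^2-m_a\beta^2|\le C_a|\beta|^2e^{-c\re\theta}.
\]

For real $\theta$, the upper right entry of $\fm(0)^{-1}=U^T\cA_\perp(0)^{-1}U$ lies in $(0,4\beta^{-2}]$ by \eqref{coer}. This entry is asymptotic to $1/\det\fm(0)$, so $m_a>0$. Rouch\'e's theorem gives two simple roots $\mu_\pm$ of $\det\fm$, and the first row of $\fm$ gives the null vectors $b_\pm$.

Now $Eb_\pm$ is annihilated by $\cA_\perp(\mu_\pm)$. If $\omega+\omega^{-1}=z-\mu_\pm$, then $\omega^sEb_\pm$ is annihilated by $\cA(z)$. It grows slowly compared with $e^{\delta|s|}$, so $\omega^sb_\pm$ solves the reduced recurrence.
\end{proof}

\section{Cancellation of reflected waves}\label{s4}

In this section the recurrences are scalar. We write them as $x_{s+1}=\tau_sx_s$ in the \emph{wave coordinates} $x_s=(x_s^+,x_s^-)$, defined by
\[
 (f_s,f_{s-1})=x_s^+(1,\zeta^{-1})+x_s^-(1,\zeta).
\]
For $(J+u-z)f=0$ we have
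\begin{equation}\label{tau}
 \tau_s=\tau_s^0:=Z_0\Big(1+\frac{u_s}\sigma\begin{pmatrix}-1&-1\\1&1\end{pmatrix}\Big),\qquad Z_0:=\diag(\zeta,\zeta^{-1}).
\end{equation}
A \emph{gauge} is a sequence of invertible matrices $G_s$, holomorphic on $D_2$, with $\tau_sG_s=G_{s+1}Z_0$.

Let $I:=[1-2r,1+2r]$. Let $\cW$ be the Wiener algebra of functions $\sum c_m\zeta^{2m}$ on $I$, $\sum|c_m|<\infty$, with the quotient norm. Polynomials are dense in $\cW$, and the restriction map $H^\infty(D_3)\to\cW$ is compact. The arc $\zeta^2(I)$ is close to $e^{2\pi i/3}$, so it is disjoint from its conjugate.

We use Graves' theorem \cite{G} in the following form. Let $\mathcal L$ be a bounded linear map of Banach spaces under which every $y$ has a preimage of norm at most $\kappa\|y\|$. If $\mathcal N$ has Lipschitz constant at most $1/(2\kappa)$ on the ball of radius $2\kappa\|\mathcal N(0)\|$, then $\mathcal L+\mathcal N$ has a zero in that ball.

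\begin{lemma}\label{bend}
Let $\eps$ in lemma~\ref{red} be small. There is a real $u\in\ell^1(\Z)$ with $\|u\|_1\le C\eps$ for which the scalar recurrence of {\rm(B)} has a gauge with $|G_s-1|\le C\eps$. Uniformly on $D_1$, $G_s$ tends to $1$ as $s\to-\infty$ and to a diagonal matrix as $s\to+\infty$.
\end{lemma}

\begin{proof}
We have $|\tau_s-\tau_s^0|\le C\eps e^{-\delta|s|}$ for $z\in D_3$ and $\|u\|_\infty<u_*$. For small $u\in\ell^1$, the ordered product of the matrices $Z_0^{-s-1}\tau_sZ_0^s$ therefore converges in $\cW$. Its lower left entry is
\[
 \sigma^{-1}\Big(\sum_su_s\zeta^{2s}+\mathcal N(u)\Big),
\]
where $\|\mathcal N(0)\|\le C\eps$ and, by Cauchy's estimates, $\|\mathcal N'(u)\|\le C(\eps+\|u\|_1)$. The linear term maps the real sequences onto $\cW$: extend a function to the circle with support in the upper half-circle, and add its conjugate reflection. By Graves' theorem the entry vanishes on $I$ for some real $u$ with $\|u\|_1\le C\eps$.

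On the closed upper half of $D_2$, Volterra iteration gives a solution with $|\zeta^{-s}x_s-(1,0)|\le C\eps$, this error tending to $0$ as $s\to-\infty$. On the closed lower half it gives one whose error tends to $0$ as $s\to+\infty$. By the choice of $u$, the two are proportional on $I$. By Morera's theorem the ratios $\varrho_s:=x_s^-/x_s^+$ are holomorphic on $D_2$. They are bounded by $C\eps$, and by Vitali's theorem they tend to $0$ locally uniformly at both ends.

The recurrence is real for real $z$, so the lines spanned by $(\varrho_s^*,1)$ are invariant as well. The matrices $\left(\begin{smallmatrix}1&\varrho_s^*\\\varrho_s&1\end{smallmatrix}\right)$ thus turn $\tau_s$ into $Z_0(1+\delta_s)$, with $\delta_s$ diagonal and $\sum\|\delta_s\|_\infty\le C\eps$. Multiplying them on the right by $\prod_{t<s}(1+\delta_t)$ gives the gauge.
\end{proof}

The second lemma removes all resonances of a half-line problem from $D_2$.

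\begin{lemma}\label{inner}
Let $\alpha_1,\alpha_2$ be bounded holomorphic functions of $z\in D_3$ and of $u=(u_s)_{s\ge2}$ near $0$ in $\ell^1$. Assume that they are real for real arguments and have no common zero on $I$ when $u=0$. Let $f$ solve $(J+u-z)f=0$ for $s\ge2$, with $(f_1,f_2)=(\alpha_1,\alpha_2)$. Assume that $f\notin\ell^2$ when $u$ is real and $z$ is not. Then there is an arbitrarily small real $u\in\ell^1$ such that
\[
 x_s=G_sZ_0^s\begin{pmatrix}j\\j^*\end{pmatrix},
\]
where $j$ is holomorphic without zeros on $D_2$, and $G_s$ is a gauge tending to $1$ uniformly on $D_1$.
\end{lemma}

\begin{proof}
For small real $u$ put $j:=\lim\zeta^{-s}x_s^+$ on the closed upper half of $D_2$. This function has no non-real zeros, since $f\notin\ell^2$. It has none on $I$, since there $x_s^-=\overline{x_s^+}\neq0$. As in the previous proof, $u\mapsto\log|j|$ is a smooth map into the space $\cW_\R$ of real functions in $\cW$. By \eqref{tau}, its derivative $\mathcal L$ at $0$ differs by a compact operator from
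\[
 u\mapsto\re\Big(b\sum_{s\ge2}u_s\zeta^{-2s}\Big),
\]
where $b$ is analytic and nonzero on $I$.

We claim that the range of $\mathcal L$ has finite codimension. Let $P_-$ be the projection onto the frequencies $\le-2$ in the Wiener algebra of the circle. It commutes with multiplication by smooth functions modulo compact operators. Let $\tilde b$ be smooth, equal to $1/b$ on $\zeta^2(I)$ and zero near the conjugate arc. For real $g$ in that algebra put $F:=2P_-(\tilde bg)$, and let $u$ be the sequence of coefficients of $F(w)+\overline{F(\bar w)}$, which are real. Modulo compact operators, the second summand vanishes on $\zeta^2(I)$, and $\mathcal Lu=2\re P_-g=g$ there. So $g\mapsto\mathcal Lu$ is a compact perturbation of a surjection, and the claim follows.

The range of $\mathcal L$ is therefore closed, and is complemented by a finite-dimensional space of real polynomials $P$. By Graves' theorem, $(u,P)\mapsto\log|j|+P$ maps every neighbourhood of $0$ onto a set with interior points, and such a set contains a polynomial. So there are arbitrarily small $u$ for which $\log|j|$ is a polynomial $P_0$ on $I$. The formula $j=e^{2P_0}/j^*$ continues $j$ to $D_2$, without zeros.

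Let $\zeta^{\pm s}g_s^\pm$ be the Jost solutions, normalized by $g_s^+\to(1,0)$ and $g_s^-\to(0,1)$. They are defined on the closed lower and upper half of $D_2$, respectively. On $I$,
\[
 x_s=j\zeta^sg_s^++j^*\zeta^{-s}g_s^- .
\]
Solving this identity for $g_s^+$ continues $g_s^+$ to the upper half, with a bound independent of $s$. The same applies to $g_s^-$ in the lower half. By Vitali's theorem, $G_s:=(g_s^+,g_s^-)$ tends to $1$ uniformly on $D_1$.
\end{proof}

The third lemma is the source of exponential accuracy.

\begin{lemma}\label{approx}
There are $c,C>0$ with the following property. Let $w,F$ be holomorphic on $D_1$, with $|w-\zeta^2|\le c$ and $|F|\le1$. For every $k$ there are real numbers $u_m$, $|m|\le k$, such that
\[
 |u_m|\le\frac{Ce^{-m^2/4k}}{1+m^2},\qquad\Big|F-\sum_mu_mw^m\Big|\le Ce^{-ck}\quad\text{for }|z-1|\le c .
\]
\end{lemma}

\begin{proof}
Write $w=e^{i(2\pi/3+\xi)}$. Then $\xi$ is a conformal coordinate near $z=1$, and $F$ is a holomorphic function of $\xi$ for $|\xi|\le5b$, where $b>0$ is small and depends only on $r$. Choose smooth cutoffs $\chi$ and $\tilde\chi$, equal to $1$ on $[-b,b]$ and $[-3b,3b]$ and supported in $[-2b,2b]$ and $[-4b,4b]$, respectively. Put
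\[
 \chi_k(\xi):=\sqrt{k/\pi}\int\chi(x)e^{-k(\xi-x)^2}dx,\qquad g:=\tilde\chi\chi_kF .
\]
The entire function $\chi_k$ and its first two derivatives are at most $Ce^{k(\im\xi)^2}$. For $|\re\xi|\ge3b$ this bound improves by a factor $e^{-kb^2}$.

Regard $g$ as $2\pi$-periodic. The number $(1+m^2)\hat g(m)$ is the Fourier coefficient of $g-g''$. In its defining integral move the segment $[-3b,3b]$ to height $-m/2k$ if $|m|\le bk$, and to height $-\frac b2\operatorname{sgn}m$ otherwise. This bounds it by $Ce^{-m^2/4k}$ and by $Ce^{-kb^2/4}$, respectively.

Put $u_m:=2\re(e^{-2\pi im/3}\hat g(m))$ for $|m|\le bk$, and $u_m:=0$ otherwise. For real $|\xi|\le b/2$, the sum $\sum u_mw^m$ is within $Ce^{-kb^2/4}$ of $g(\xi)+\overline{g(2\pi/3-\xi)}=g(\xi)$, and hence of $F(\xi)$. For complex $|\xi|\le b$ the sum is at most $Ce^{kb^2}$. The two-constants theorem gives the assertion on a smaller disc.
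\end{proof}

\section{The second order spectra of $H$}\label{s5}

We can now state the main results.

\begin{theorem}\label{main}
For each $d\ge2$ there are $M_0,\rho>0$ with the following property. Let $\lambda\in\R$, $\eps_0>0$, and let $v_0$ be any real function on a cube $\Lambda_{k_0}$. For every sufficiently large $k$ there is a real potential $v$ such that
\[
 |v-v_0|<\eps_0\ \text{ on }\Lambda_{k_0},\qquad\lambda-M_0\le v\le\lambda\ \text{ outside }\Lambda_{k_0},
\]
and
\[
 \Spec_2(H;k)\cap\{z\in\C:|z-\lambda|\le\rho\}=\varnothing .
\]
\end{theorem}

\begin{corollary}\label{generic}
Let $d\ge2$ and $M\ge M_0$. For all $v$ in a dense $G_\delta$ subset of $[-M,M]^{\Z^d}$, with the product topology, we have $\Spec H=[-M-2d,M+2d]$ and
\begin{align*}
 \liminf_{k\to\infty}\dist(\lambda,\Spec_2(H;k))&=0&&\text{for all }\lambda\in\Spec H,\\
 \limsup_{k\to\infty}\dist(\lambda,\Spec_2(H;k))&\ge\rho&&\text{for all }\lambda\in[-M,M].
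\end{align*}
\end{corollary}

\begin{proof}
The set $\Spec_2(H;k)$ depends continuously on finitely many values of $v$. Fix $n$ and $\lambda\in[-M,M]$. The potentials with $\dist(\lambda,\Spec_2(H;k))>\rho$ for some $k\ge n$ form an open set. For $\lambda\ge0$ it is dense by theorem~\ref{main}. For $\lambda<0$ use conjugation by $(-1)^{x_1+\dots+x_d}$, which reverses the signs of $v$ and $z$.

Next let $\lambda=b+e$ with $|b|\le M$ and $|e|\le2d$, and let $\eps>0$. The potentials with $\dist(\lambda,\Spec_2(H;k))<\eps$ for some $k\ge n$ form an open set. By proposition~\ref{p1} it contains every $v$ that equals $b$ outside a finite set, so it is dense.

Intersect these sets over all $n$ and all rational $\lambda,\eps$. The distance is $1$-Lipschitz in $\lambda$, so the two limit relations extend to irrational $\lambda$. Finally \eqref{encl} shows that $\Spec H$ contains $[-M-2d,M+2d]$, and the other inclusion is clear.
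\end{proof}

The remainder of the section is the proof of theorem~\ref{main}. After adding a constant to $v$ we may take $\lambda=1$. By symmetry it is enough to exclude the half-disc $D^+:=\{|z-1|\le\rho,\ \im z\ge0\}$. None of the choices of $a,\gamma,\rho$ below depends on $v_0$, $k_0$ or $\eps_0$.

Put $p=x_1$ and $q=x_2-(k+1-\theta_0)$, so that the half-space of (G) is $\{x_2\le k\}$. In the part $x_2>k_0$ of $\Lambda_k$ we use the potential of (G). On $\Lambda_{k_0}$ we use a small perturbation of $v_0$. Everywhere else $v=-\cosh a$. Then $M_0:=2de^a$ is admissible. The section in the hyperplane $x_2=k_0+n$ has index $s_0+n$, where $s_0:=k_0+\theta_0-k-1$. It remains to choose the perturbation of $v_0$ and the sequence $u$.

\medskip
\noindent\underline{Step 1}: the inner end. Consider first a guide (I) in $\Z^d$ which does not depend on $k$. It has the above potential for $x_2\le k_0$ and agrees with (V) for $x_2>k_0$. In this step we number its sections by $n\ge1$, and $u_1=0$.

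Enlarge $U$ by the vectors $\delta_x$, $x\in\Lambda_{k_0}$. Lemma~\ref{gap}, \eqref{CT} and locality remain valid with the same exponents, because $v_0$ only adds diagonal terms to $\fa$. The same applies to the cube $\Lambda_k$ itself. In (I), the rows $n\ge2$ of $h$ are exactly those of $J+u-z$. The other rows read
\begin{equation}\label{hin}
 h_{\rm in}(z;u)f_{\rm in}+f_2e=0 .
\end{equation}
Here $h_{\rm in}$ is the finite block belonging to the $\delta_x$ and to $\varphi_1$, and $e$ is the coordinate vector of $\varphi_1$. Let $\alpha_2:=\det h_{\rm in}$, and let $-\alpha_1$ be the minor obtained by deleting the row and column of $e$. Cramer's rule gives a solution of \eqref{hin} with $(f_1,f_2)=(\alpha_1,\alpha_2)$. For real $u$ and non-real $z$ it is nonzero, because $\im h_{\rm in}$ is definite. Its continuation is not in $\ell^2$, because $H$ is self-adjoint.

We now perturb $v_0$ so that $\alpha_1,\alpha_2$ have no common zero on $I$ when $u=0$. Let $H'$ be the compression of $H$ to the orthogonal complement of all $\varphi_n$. The zeros of $\alpha_1$ are eigenvalues of $H'$. By the formula for a bordered determinant, $\alpha_2\ne0$ at such an eigenvalue if it is simple and its eigenvector $\phi$ satisfies $\langle H\varphi_1,\phi\rangle\neq0$.

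Replace $v_0$ by $v_0+t\chi$, where $\chi$ has distinct positive values on $\Lambda_{k_0}$. By lemma~\ref{gap}, the spectrum of $H'+t\chi$ above $1/4$ consists of at most $|\Lambda_{k_0}|$ eigenvalues. Those exceeding $1/2$ at $t=0$ continue, with their eigenvectors, to nondecreasing analytic branches on $t\ge0$. For large $t$ all the eigenvalues above $1/4$ are simple, with eigenvectors close to the vectors $\delta_x$. Expand such an eigenvector in powers of $1/t$. The first term that reaches the hyperplane at height $k_0$ has order $k_0-x_2$ and comes from the vertical path alone. It is a nonzero multiple of a single $\delta_{\tilde x}$ on that hyperplane. Hence $\langle H\varphi_1,\phi\rangle\ne0$ for large $t$. By analyticity, both properties hold on our branches for all small $t>0$. Fix such a $t$ with $t\max\chi<\eps_0$.

Lemma~\ref{inner} now provides a sequence $u^{\rm in}$, a function $j$ and a gauge $G^{\rm in}_n$. We fix $n_1\ge2$ so large that $G_n^{\rm in}$ is as close to $1$ as step~2 requires for all $n\ge n_1$. Put $s_1:=s_0+n_1$ and $K:=\lfloor k/2\rfloor$.

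\medskip
\noindent\underline{Step 2}: a normal form. Let $u^{\rm b}$ and $G^{\rm b}_s$ come from lemma~\ref{bend}. We take $u=u^\sharp+\nu$. Here $u^\sharp_{s_0+n}=u_n^{\rm in}$ for $2\le n\le R$, $u_s^\sharp=u_s^{\rm b}$ for $|s|\le R$, and $u^\sharp=0$ otherwise. We may assume $\|u^\sharp\|_\infty<u_*/4$. The sequence $\nu$ is supported in $[s_1,K)$ and will be chosen in step~4.

We claim that there are invertible matrices $F_s$, $s_1\le s\le K$, holomorphic on $D_1$, independent of $\nu$ and with $F_s^{\pm1}=O(k)$, such that the transfer matrices of (G) satisfy
\begin{equation}\label{normal}
 F_{s+1}^{-1}T_sF_s=\Theta_s\diag(\omega_1,\omega_2,\omega_3,\omega_4)(1+\cE_s(\nu)).
\end{equation}
Here $\omega_i=\omega_i(s,z)$, and $\Theta_s=1$ except that $\Theta_{-1}=(1+N)\oplus(1+N)$. With $w_s:=\omega_1/\omega_4$, the following hold on $D_1$.
\begin{itemize}
\item[a)] The map $\nu\mapsto(\cE_s(\nu))_s$ is holomorphic and $O(1)$ from $\{\|\nu\|_1<u_*/4\}$ to $\ell^1(H^\infty(D_1))$. Its value at $0$ is $o(1)$.
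\item[b)] $\sum_s\|(\cE_s'(0)\nu)_{41}-\nu_s/\sigma\|_\infty\le\eps_1\|\nu\|_1$ for large $k$. Any prescribed $\eps_1>0$ is achieved by taking $a$ large, $\gamma$ small and $n_1$ large.
\item[c)] $|\omega_1|\le|\omega_2|$, $|\omega_3|\le|\omega_4|$, $|\omega_3/\omega_2|\le|\zeta|^{-2}$ and $|w_{s+1}|\le|w_s|\le|\zeta|^2$.
\item[d)] The $\omega_i$ differ by $O(k^{-2/3})$ from the numbers \eqref{eig} at $\theta=\theta_s$.
\end{itemize}

Put $\eta_s:=\eta(\theta_s)$ for $s\ge0$, and $1/\eta_s:=1/\eta_0+i|s|/\sigma$ for $s<0$. By \emph{scaled coordinates} at $s$ we mean that the second components of $\Phi_s$ and $\Phi_{s-1}$ are divided by $\eta_s$, and that wave coordinates are then taken. This identifies $\C^4$ with $\C^2\otimes\C^2$, the first factor having the basis $e_+,e_-$.

\emph{The vertical part.} For $s<0$ let $Z=\zeta(1+N/\sigma)$, $b_\pm:=(1,\mp i\eta_s)$ and $b_0:=(2,0)$. Let $F_s^\circ$ have the columns
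\[
 (b_+,Z^{-1}b_+),\quad(b_0,Z^{-1}b_0),\quad(b_-,Zb_-),\quad(b_0,Zb_0).
\]
For $u=0$ these frames diagonalize $T_s^0$ exactly, with
\[
 (\omega_1,\dots,\omega_4)=(\zeta\kappa_s,\ \zeta,\ \zeta^{-1}\kappa_s,\ \zeta^{-1}),\qquad\kappa_s:=1-\frac1{|s|+\sigma/(i\eta_0)} .
\]
The argument of $\sigma/i$ is small, so $|\kappa_s|\le1$ and $|\kappa_s|$ decreases as $s$ increases. This gives c) and d) for $s<0$. In scaled coordinates $F^\circ_s=B_-+O(k^{-2/3})$, where $B_-$ has the columns
\[
 e_+\otimes(1,-i),\quad e_+\otimes(2,0),\quad e_-\otimes(1,i),\quad e_-\otimes(2,0).
\]
By locality, $T_s=T_s^0+O(e^{-cR})$ for $s<-2R$. This error is smaller than any power of $k$.

\emph{The horizontal part.} For $s\ge0$ put $n:=s+n_0$, so that $d\theta_s/ds=-3/(an)$. Let $\tilde F_s$ and $\Omega(\theta_s)$ be the matrices of eigenvectors and eigenvalues from lemma~\ref{frozen}, in the order \eqref{eig}. In scaled coordinates $\tilde F_s$ is within $C_ae^{-c\theta_s}$ of the matrix $B_+$ with columns
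\[
 e_+\otimes(1,-i),\quad e_+\otimes(1,i),\quad e_-\otimes(1,i),\quad e_-\otimes(1,-i).
\]

Let $s>2R$ and $\nu=0$. Up to $O(e^{-cR})$, $T_s$ is the transfer matrix of the guide (S) whose depths are $\theta_{s+m}$ for $|m|\le R$, and $\theta_s$ elsewhere. In scaled coordinates this is a bounded holomorphic function of the depths on a ball of radius $c_a$. Indeed, the only entries enlarged by the scaling vanish for $W=0$, and are at most $C_a\gamma_s^{3/2}$ by lemma~\ref{red}. Taylor expansion about the constant depth $\theta_s$ gives
\[
 \tilde F_{s+1}^{-1}T_s\tilde F_s=\Omega(\theta_s)+n^{-1}\Gamma(\theta_s)+O(R^2/n^2),
\]
where $\Gamma$ is holomorphic in $\theta$ and is $O(R)$.

The diagonal entries of $\Omega(\theta_s)$ are at least $c_a\gamma_s$ apart. So there is an off-diagonal holomorphic matrix $Y$, of size $O(R/\gamma_s)$ near $\theta_s$, such that $Y\Omega-\Omega Y$ is the off-diagonal part of $\Gamma$. For all $s\ge0$ put
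\[
 F_s^\circ:=\tilde F_s(1+n^{-1}Y(\theta_s)),\qquad\diag(\omega_i):=\Omega(\theta_s)+n^{-1}\diag\Gamma(\theta_s).
\]
For $s>2R$ these frames reduce $T_s$ to $\diag(\omega_i)$ with an error $O(R^2/(n^2\gamma_s))$. The errors sum to $O(R^2/(n_0\gamma_0))=O(R^2k^{-1/9})$.

By \eqref{beta}, $\eta_s$ is of order $\gamma_s$, and $\eta_{s+1}-\eta_s$ is positive and of order $\gamma_s/n$. The correction $n^{-1}\diag\Gamma$ and its increments are $O(R/n)$ and $O(R/n^2)$, which is negligible in comparison. Moreover $\partial_\mu\log\zeta(z-\mu)=-1/\sigma(z-\mu)$ is close to $i/\sqrt3$. Together with lemma~\ref{frozen} and Cauchy's estimates, this gives c) and d) for $s\ge0$ when $\gamma$ is small. At the junction, $\log|\zeta^2/w_{-1}|\sim\eta_0\re(i/\sigma)$ and $\log|\zeta^2/w_0|\sim2\eta_0\re(i/\sigma)$, so c) holds there too.

\emph{The two defects.} Let $|s|\le2R$ and $\nu=0$. By lemma~\ref{red} and locality, $T_s=\tau_s\otimes1+O(k^{-c_a})$ in scaled coordinates, where $\tau_s$ belongs to (B) with the truncated sequence $u^{\rm b}$. For $s\le s_0+R$ the same holds with $\tau_s^0$. On these $O(R)$ sites the frames are $B_\pm+O(k^{-c_a})$, and the $\omega_i$ are $\zeta^{\pm1}+O(k^{-c_a})$.

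Let $G_s$ be $G^{\rm in}_{s-s_0}$ for $s\le s_0+R$, the identity for $s_0+R<s<-R$, $G_s^{\rm b}$ for $|s|\le R$, and $G^{\rm b}_{+\infty}$ for $s>R$. Put
\[
 F_s:=F_s^\circ B_\pm^{-1}(G_s\otimes1)B_\pm ,
\]
with the sign $+$ for $s\ge0$. Where $G_s$ is constant and diagonal, the new factor commutes with $\diag(\omega_i)$. On the remaining sites it replaces $\tau_s$ by $Z_0$. The total error from truncating the gauges and the $\ell^1$ sequences is $o(1)$, because $R\to\infty$. The passage from $B_-$ to $B_+$ produces $\Theta_{-1}$. We have proved \eqref{normal} with $\sum_s\|\cE_s(0)\|_\infty=o(1)$.

\emph{Dependence on $\nu$.} By lemma~\ref{red}, locality and Cauchy's estimates,
\[
 |\partial_{\nu_t}(T_s-T_s^0)|\le C\min(\eps,e^{-c|s-t|}).
\]
For the entries enlarged by the scaling we may replace $\eps$ by $C_a\gamma_s^{3/2}$. For $s\ge-2R$ we have $|\eta_s|\ge c_a\gamma_s$, and for $s<-2R$ the derivative is $O(e^{-cR})$. In scaled coordinates the sum of these derivatives over $s$ is therefore at most $C\eps^{1/2}+C_a\gamma^{1/4}+o(1)$. This proves a).

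By \eqref{tau}, the derivative of $T_s^0$ contributes the term $\frac{\nu_s}\sigma\left(\begin{smallmatrix}-1&-1\\1&1\end{smallmatrix}\right)\otimes1$, up to a small relative error. Since $(1,-i)=(2,0)-(1,i)$, its $(4,1)$ entry is $\nu_s/\sigma$ in both bases $B_\pm$. The frames $F_s$ are uniformly as close to $B_\pm$ as we wish, and b) follows.

\medskip
\noindent\underline{Step 3}: the characteristic function. Let $e_1,\dots,e_4$ be the standard basis in the coordinates of \eqref{normal}. Define bivectors backwards from $\cY_K:=e_1\wedge e_3$ by
\[
 \cY_s:=\omega_1\omega_3\,{\textstyle\bigwedge^2}(F_{s+1}^{-1}T_sF_s)^{-1}\cY_{s+1}.
\]
They describe the solutions that decay in the horizontal part. At the inner end consider the plane
\begin{equation}\label{plane}
 X_{s_0+2}=(\alpha_2(z+N)b,\ \alpha_1(z+N)b),\qquad b\in\C^2 .
\end{equation}
Take $b=(1,0)$ and $b=(0,\eta_{s_1})$, propagate both vectors to $s_1$, and write them in the frame $F_{s_1}$. Let $\cX$ be their exterior product, and put
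\[
 \Delta(z;\nu):=\cX\wedge\cY_{s_1}\in\C .
\]
The bivector $\cX$ is holomorphic and $O(1)$. By lemma~\ref{inner}, at $\nu=0$ it converges as $k\to\infty$ to a bivector $\cX_0$. In the basis $B_-$, $\cX_0$ represents the plane $(j\zeta^{n_1}e_++j^*\zeta^{-n_1}e_-)\otimes\C^2$. Therefore
\[
 \Delta_0:=\cX_0\wedge e_1\wedge e_3\qquad\text{and}\qquad\Delta_1:=-\sigma^{-1}\cX_0\wedge e_4\wedge e_3
\]
are nonzero constant multiples of $jj^*$ and $\sigma^{-1}j^2\zeta^{2n_1}$. Both are independent of $k$, and bounded above and below on $D_1$.

The function $\Delta$ itself may be exponentially large, so we measure it in a special norm. Put $w_s:=w_{K-1}$ for $s\ge K$. Let $\Pi_{s,m}:=w_s\cdots w_{s+m-1}$ for $m\ge0$, and $\Pi_{s,m}:=\zeta^{2m}$ for $m<0$. On $H^\infty(D_1)$ define
\[
 \|g\|_{(s)}:=\inf\Big\{\sum_m\|g_m\|_\infty:\ g=\sum_{|m|\le4k-s}g_m\Pi_{s,m},\ g_m\in H^\infty(D_1)\Big\}.
\]
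By the last inequalities in c), the quotients
\[
 \frac{\Pi_{s+1,m}}{\Pi_{s,m}},\qquad\frac{w_s\Pi_{s+1,m}}{\Pi_{s,m+1}},\qquad\frac{\zeta^{-2}\Pi_{s+1,m}}{\Pi_{s,m-1}}
\]
have modulus at most $1$. The diagonal factor in the recursion for $\cY_s$ multiplies $e_i\wedge e_l$ by $\omega_1\omega_3/(\omega_i\omega_l)$. This multiplier equals $w_s$ for $e_3\wedge e_4$. Its modulus is at most $|\zeta|^{-2}$ for $e_1\wedge e_2$, and at most $1$ in the other four cases. So each multiplier is a contraction from $\|\cdot\|_{(s+1)}$ to $\|\cdot\|_{(s)}$.

Write $\|\cdot\|:=\|\cdot\|_{(s_1)}$ and $\Pi_m:=\Pi_{s_1,m}$. It follows that $\cY_{s_1}$ is a holomorphic function of the sequence $(\cE_s)$, with
\[
 \|\cY_{s_1}\|\le C\exp\Big(C\sum_s\|\cE_s\|_\infty\Big)
\]
as long as the $\cE_s$ are small. At $\cE=0$ it equals $e_1\wedge e_3$. The $e_4\wedge e_3$ component of its differential there is $-\sum_s(\cE_s)_{41}\Pi_{s-s_1}$. The other components are at most $C\sum\|\cE_s\|_\infty$ on $D^+$. This is because $|\zeta|\ge1$ on $D^+$, and $\Theta_{-1}$ does not mix $e_3\wedge e_4$ with the other basis bivectors.

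Put $\cU\nu:=\sum_s\nu_s\Pi_{s-s_1}$. From a), b) and Cauchy's estimates we conclude that
\begin{equation}\label{expand}
 \Delta(\cdot\,;\nu)=\Delta_0+\mathcal H\nu+\Delta_1\,(\cU\nu+\mathcal N(\nu)).
\end{equation}
Here $\mathcal H$ is linear with $\sup_{D^+}|\mathcal H\nu|=O(\|\nu\|_1)$, and
\begin{equation}\label{Nbound}
 \|\mathcal N(0)\|=o(1),\qquad\|\mathcal N'(\nu)\|\le2\eps_1+o(1)+O(\|\nu\|_1).
\end{equation}

\medskip
\noindent\underline{Step 4}: the choice of $\nu$. We claim that, for large $k$ and every $g\in H^\infty(D_1)$, there is a real $\nu$ supported in $[s_1,K)$ with
\begin{equation}\label{onto}
 \|\nu\|_1+\sup_{D^+}|g-\cU\nu|\le C_1\|g\| ,
\end{equation}
where $C_1$ depends only on $d$.

By c) and d), on $D^+$ we have $\log|w_s|\le C\rho$ for all $s$, and $\log|w_s|\le C\rho-c_a\gamma$ for $s\ge k/4$. If $\rho$ is small, then $|\Pi_t|\le1$ on $D^+$ for $t\ge K-s_1$. The same holds for $t<0$. Terms $g_t\Pi_t$ with these indices need no correction.

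Let $0\le t<K-s_1$ and $\|F\|_\infty\le1$. Apply lemma~\ref{approx} with $w:=w_{s_1+t}$, which is possible for small $\gamma$. Then
\[
 F\Pi_t=\sum_mu_m\Pi_{t+m}+\sum_mu_m\Big(\frac{w^m\Pi_t}{\Pi_{t+m}}-1\Big)\Pi_{t+m}+\Big(F-\sum_mu_mw^m\Big)\Pi_t .
\]
The first sum is $\cU\nu$ for a real $\nu$ with $\|\nu\|_1\le C$, plus terms bounded by $C$ on $D^+$. The last term is at most $Ce^{-ck+C\rho k}\le C$ on $D^+$.

For the middle sum, d) gives $|\log(w_s/w_{s'})|\le C_a\gamma|s-s'|/k+O(k^{-2/3})$. This remains true if we put $w_s:=\zeta^2$ for $s<s_1$. So the norm of the middle sum is at most
\[
 C\sum_m\frac{e^{-m^2/4k}}{1+m^2}\Big(e^{C_a\gamma m^2/k+O(|m|k^{-2/3})}-1\Big).
\]
If $C_a\gamma<1/8$, this tends to $0$ by dominated convergence.

Applying this to each term of a nearly optimal representation of $g$, we obtain \eqref{onto} up to a remainder of norm at most $\|g\|/2$. Iteration removes the remainder and proves the claim.

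Now prescribe $\eps_1:=1/(8C_1)$. By \eqref{Nbound}, $\mathcal N$ has Lipschitz constant at most $1/(2C_1)$ on a ball whose radius does not depend on $k$. Start from $\nu^0=0$. Obtain $\nu^1$ by applying \eqref{onto} to $-\mathcal N(0)$, and $\nu^{l+1}-\nu^l$ by applying it to $\mathcal N(\nu^{l-1})-\mathcal N(\nu^l)$. The increments and the errors decrease geometrically. The limit $\nu$ is real and satisfies
\[
 \|\nu\|_1+\sup_{D^+}|\cU\nu+\mathcal N(\nu)|\le2C_1\|\mathcal N(0)\|=o(1).
\]
This completes the definition of $v$. By \eqref{expand},
\begin{equation}\label{nonzero}
 \Delta(z;\nu)=\Delta_0(z)+o(1)\qquad\text{uniformly on }D^+ .
\end{equation}

\medskip
\noindent\underline{Step 5}: there are no eigenvalues in $D^+$. Suppose that $z\in D^+$ and $\cA(z)\Psi=0$ in $\Lambda_k$, with $\Psi=(f,g)$ and $\|\Psi\|=1$.

We first show that $\Psi$ is small at the far end. For $\phi$ supported in $\Lambda_k\cap\{x_1\ge k/4\}$ and large $k$,
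\begin{equation}\label{far}
 \|(H-1)\phi\|\ge c_a\gamma\|\phi\| .
\end{equation}
To see this, use a quadratic partition of unity on the scale $\sqrt k$, which costs $o(1)$. On a piece without shallow sites the inequality is clear. On any other piece, $v$ is within $o(1)$ of the potential of a guide (S) with constant depth $\theta$ and $\beta(\theta)\ge c_a\gamma$. There the Fourier transform in $x_1$ reduces \eqref{far} to \eqref{coer}.

Let $\chi:=e^{b(x_1-k/4)_+}-1$ with $b>0$ small. Then $Q(z)\chi f=[Q(z),\chi]f$ has norm at most $C_ab(\|\chi f\|+1)$. By \eqref{far},
\[
 \re\langle Q(z)\chi f,\chi f\rangle\ge(c_a\gamma^2-C_a\rho)\|\chi f\|^2 .
\]
If $b$ and $\rho$ are small in terms of $a$ and $\gamma$, it follows that $\|\chi f\|=O(1)$. Hence
\begin{equation}\label{agmon}
 \|\Psi\|_{\ell^2(\{x_1\ge k/3\})}=O(e^{-bk/12}).
\end{equation}

Next we compare the reduced equations of the cube with those of the models. Let $\Phi=U^T\Psi$. By locality, the inner rows and the rows $s\le s_0+k/2$ agree with those of (I) up to $O(e^{-ck})$. The rows $s_0+2\le s\le2k/3$ agree with those of (G) to the same accuracy. (For $s\le s_0+k/2$, both agree with $\fa^0$.) Multiply \eqref{hin}, taken at $z+N$, by the adjugate matrix. Since $\alpha_1,\alpha_2$ have no common zero, we find that $X_{s_0+2}$ is within $O(e^{-ck})$ of the plane \eqref{plane}.

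Continue $(\Phi_s)_{s>s_0}$ to the left for $k$ steps by $\fa^0\Phi=0$, and by zero beyond that and for $s>k$. The extension is $O(ke^{C\rho k})$. Applying $(1+\fq)^{-1}$ to $\fa\Phi$ gives
\[
 X_{s+1}=T_sX_s+O(e^{-ck}),\qquad s_0+2\le s<K,
\]
with $c$ depending only on $d$. By \eqref{normal}, products of consecutive $T_s$ are $O(k^2e^{C_a(\gamma+\rho)k})$. So for small $\gamma$ and $\rho$ there is an exact solution, starting in the plane \eqref{plane}, which differs from $X_s$ by $O(e^{-ck/2})$. Let $\xi_s$ denote this solution in the frames $F_s$.

Choose a second solution $\xi'_s$ from the same plane, with $\xi'_{s_1}$ a unit vector orthogonal to $\xi_{s_1}$. By \eqref{nonzero},
\[
 |\xi_{s_1}|=O(|\xi_{s_1}\wedge\xi'_{s_1}\wedge\cY_{s_1}|).
\]
Each step multiplies $\xi_s\wedge\xi'_s\wedge\cY_s$ by $\omega_2\omega_4\det(1+\cE_s)$. By a) and c), any solution grows at most like $O(\prod\max(|\omega_2|,|\omega_4|))$. Using this bound for $\xi'$, we get
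\[
 |\xi_{s_1}|\prod_{s_1\le s<K}\min(|\omega_2|,|\omega_4|)=O(|\xi_K|).
\]
Since $\mu_-=\overline{\mu_+}$, property d) gives $\bigl|\log|\omega_2/\omega_4|\bigr|\le C\rho+o(1)$ and $|\omega_2|\ge1-o(1)$ on $D^+$. Using the growth bound now for $\xi$, we obtain
\[
 |\xi_s|=O(e^{C\rho k}|\xi_K|),\qquad s_1\le s\le K .
\]

By \eqref{agmon}, $|\xi_K|=O(ke^{-bk/12}+ke^{-ck/2})$. Our last requirement on $\rho$ is that $C\rho<\min(b/12,c/2)$. Then $\Phi_s$ is exponentially small for $s_0<s\le K$. By \eqref{agmon} the same is true for $s>K$.

A nonzero null vector of $h_{\rm in}$ with vanishing $e$-component would force $\alpha_1=\alpha_2=0$. Hence \eqref{hin}, applied first to $g$ and then to $f$, shows that $\Psi$ is exponentially small on $\Lambda_{k_0}$ as well. Thus $\|\Psi\|=\|EU^T\Psi\|=o(1)$, which is a contradiction for large $k$. Theorem~\ref{main} is proved.\qed

\section{Final remarks}\label{s6}

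Theorem~\ref{main} holds for all large $k$, with $\rho$ and $M_0$ fixed. Take $v_0\equiv\lambda$ on a large cube. Then $\ell^2(\Lambda_k)$ contains as many orthogonal approximate eigenvectors for $\lambda$ as we like, with residuals as small as we like, while $\Spec_2(H;k)$ stays at distance at least $\rho$ from $\lambda$. So no estimate depending only on $d$, $\|v\|_\infty$ and the best residual can force $\dist(\lambda,\Spec_2(H;k))$ to be small.

The proof of corollary~\ref{generic} also applies to the space $\R^{\Z^d}$ of all real potentials. There a generic $H$ has spectrum $\R$, and no real number is the limit of a sequence $z_k\in\Spec_2(H;k)$.

Shargorodsky \cite{S2} also considers a weaker form of \eqref{question}, in which $\lim$ is replaced by $\liminf$. Generic potentials satisfy it, by corollary~\ref{generic}. Our construction does not decide whether all bounded real potentials do. We also give no bound on the growth of the sequence of cubes along which a given energy is missed.

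\end{document}
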